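\documentclass[10pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\he}{{\hat\varepsilon}}
\newcommand{\s}{\sigma}
\newcommand{\hs}{\hat\sigma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\hf}{\hat{\mathbf{f}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp $BV$ estimates for stochastic balance laws]
{Sharp $BV$ estimates for stochastic balance laws with spatially dependent noise}
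\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic balance law, $BV$ estimates, vanishing viscosity, continuous dependence, error estimates, loss of regularity}
\subjclass[2020]{35R60, 60H15, 35L65, 35B65}

\begin{abstract}
We study multidimensional stochastic balance laws whose noise coefficient $\sigma(\x,u)$ depends on the position. In this generality only fractional $BV$ estimates have been available. We prove a full $BV$ bound, uniform in the viscosity, when $\sigma$ is Lipschitz continuous and the second derivative of the flux $\f$ grows at most polynomially. We deduce temporal $L^1$--continuity of order $\frac12$, Lipschitz dependence of the solution on the flux and the noise, and the rate $\sqrt\e$ for the vanishing viscosity method. We then show, on the torus and in every dimension, that the hypothesis on the flux is sharp. The largest possible expected total variation is of the exact order $\|\f''\|_{L^\infty}^{1/3}$ when this norm is large. Moreover, if $\f'$ is allowed any modulus of continuity weaker than the Lipschitz one, an additive $C^1$ noise can drive zero initial data out of $BV$ instantly and almost surely.
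\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the spatial regularity and the stability of solutions of the stochastic balance law
\begin{equation}\label{eq:law}
\partial_t u+\nabla\cdot\f(u)=\s(\x,u)\,\partial_tW(t),\qquad \x\in\OO,\ t>0,
\end{equation}
with initial data
\begin{equation}\label{eq:data}
u(0,\x)=u_0(\x),\qquad \x\in\OO .
\end{equation}
The domain $\OO$ is either $\R^d$ or the torus $\T^d=\R^d/\Z^d$, and $W$ is a real Brownian motion on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfying the usual conditions. To treat both domains at once, we set
\[
r(u)=u\quad\text{if }\OO=\R^d,\qquad\quad r(u)=1\quad\text{if }\OO=\T^d .
\]

We take $u_0$ to be $\mathcal F_0$--measurable, with
\begin{equation}\label{A1}
E\big[\|u_0\|_{L^p}^p+|u_0|_{BV}\big]<\infty,\qquad p=1,2,\dots.
\end{equation}
The flux $\f:\R\to\R^d$, normalized by $\f(0)=0$, has a locally Lipschitz derivative, and
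\begin{equation}\label{A2}
|\f''(u)|\le K(1+|u|)^q\qquad\text{for some }K,q\ge0\text{ and a.e. }u .
\end{equation}
The noise coefficient satisfies
\begin{equation}\label{A3}
\begin{split}
&|\s(\x,u)-\s(\x,v)|\le L|u-v|,\qquad \s(\x,0)=0\ \text{ if }\OO=\R^d,\\
&|\s(\x,u)-\s(\y,u)|\le \ell\,|\x-\y|\,|r(u)| .
\end{split}
\end{equation}
On $\R^d$ this is the hypothesis of Chen--Ding--Karlsen \cite[Section 6]{CDK}. On $\T^d$ it is the Lipschitz case of the hypothesis of Debussche--Vovelle \cite{DV}.

The well-posedness of \eqref{eq:law}--\eqref{eq:data} is well understood; see \cite{Kim,FN,DV,CDK,BVW,KS1}. The quantitative theory is less complete. For $\s=\s(u)$, it was shown in \cite{CDK} that the expected total variation does not increase, and this bound was used to derive continuous dependence and error estimates. For $\s=\s(\x,u)$, the same paper pointed out an obstruction to $BV$ estimates and obtained fractional estimates of order less than $\frac12$, assuming that $\f''$ or the solution is bounded. Fractional estimates were found independently in \cite{DV}; those of Karlsen--Storr{\o}sten \cite{KS1,KS2} are of order at most $\frac12$.

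For lack of a $BV$ bound, the continuous dependence estimates in \cite{BKM,KMV} and the error estimate in \cite{KS2} are restricted to noise independent of $\x$. Chen--Pang \cite{CP} allow the flux to depend on $\x$, and single out continuous dependence for noise depending on both $\x$ and $u$ as a remaining problem. Total variation bounds are known in special situations. One is smooth additive noise, which can be subtracted from the solution at the price of bounds on $\nabla^2\s$; see for instance \cite{CZ}. Another is a strongly convex flux with smooth additive noise in one dimension \cite{Bor}. For fractional regularization by a nondegenerate flux, see \cite{GH}.

Our first result is that $BV$ regularity does propagate under \eqref{A1}--\eqref{A3}. On the torus, and for bounded $\f''$, the estimate reads
\begin{equation}\label{eq:intro}
E\big[|u(t)|_{BV}\big]\le E\big[|u_0|_{BV}\big]+3\ell\big(\sqrt t+Lt\big)+2t\,\ell^{4/3}\|\f''\|_{L^\infty}^{1/3}.
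\end{equation}
It leads to continuous dependence and error estimates of optimal order in $L^1(\OO)$, with no weights and no boundedness assumption on $\f''$ or on the solutions.

When $\ell=0$, \eqref{eq:intro} is the bound of \cite{CDK}, in which the flux does not appear. One would like the same to be true for all $\ell$, so that $BV$ regularity would propagate for every flux. Our second result is that this is false, even for additive noise in one dimension. The last term in \eqref{eq:intro} is attained up to an absolute constant, and the Lipschitz continuity of $\f'$ cannot be replaced by any weaker modulus of continuity.

We work with the viscous approximation
\begin{equation}\label{eq:visc}
du^\e+\nabla\cdot\f(u^\e)\,dt=\e\Delta u^\e\,dt+\s(\x,u^\e)\,dW(t),\qquad u^\e(0)=u_0,
\end{equation}
and recall some standard facts. Fix $\e,T>0$. If $\f$ is globally Lipschitz, the variational theory \cite{KR} provides a unique solution in
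$L^2\big(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1)\big)$.
It depends continuously on $u_0\in L^2(\Omega;L^2)$, and on $(\f,\s)$ under pointwise convergence with uniform Lipschitz bounds. The flux drops out of It\^o's formula for $\int|u^\e|^p\,d\x$, so that
\begin{equation}\label{eq:mom}
\sup_{t\le T}E\big[\|u^\e(t)\|_{L^p}^p\big]+\e E\Big[\int_0^T\|\nabla u^\e\|_{L^2}^2\,dt\Big]\le C_p,\qquad p\ge1,
\end{equation}
with $C_p$ independent of $\e$ and $\f$. Also, $E\|r(u^\e(t))\|_{L^1}\le E\|r(u_0)\|_{L^1}$.

A flux satisfying \eqref{A2} is approximated by the fluxes $\f_n$ that agree with $\f$ on $[-n,n]$ and have $\f_n''=\f''\mathbf 1_{[-n,n]}$. The corresponding solutions obey the usual $L^1$ inequality
\[
E\|u_n^\e(t)-u_m^\e(t)\|_{L^1}\le E\Big[\int_0^t\!\!\int|(\f_n'-\f_m')(u_m^\e)|\,|\nabla u_m^\e|\,d\x\,ds\Big].
\]
By \eqref{eq:mom} they converge, and the limit is the solution of \eqref{eq:visc}. Throughout, \emph{the solution} of \eqref{eq:law}--\eqref{eq:data} means the limit $u=u^0$ of $u^\e$ as $\e\to0$. Its existence is reproved in Theorem \ref{thm:error}; it is the stochastic entropy solution constructed in the works cited above.

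Section \ref{sec:BV} contains the spatial $BV$ estimate, and Section \ref{sec:time} the temporal continuity that follows from it. Continuous dependence and the error estimate are proved in Section \ref{sec:dep}. Section \ref{sec:sharp} is devoted to the two optimality results; a deterministic lemma used there is proved in the appendix. Section \ref{sec:general} comments on extensions.

\section{Uniform spatial $BV$--estimates}\label{sec:BV}

The obstruction described in \cite[Section 2]{CDK} is the following. The equation for $\nabla u$ contains the forcing $\nabla_\x\s\,dW$, which does not vanish when $\nabla u$ does. The It\^o correction of $\sqrt{a^2+|\nabla u|^2}$ is therefore of size $1/a$, and one cannot send $a\to0$. We keep $a$ fixed instead. The flux then produces an error, but this error is only of size $a^2|\f''(u)|$, however large $\nabla u$ may be.

Set $\Lambda=E\|r(u_0)\|_{L^1}$, and let $M$ be the constant provided by \eqref{eq:mom} for which
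\[
E\Big[\int_\OO(1+|u^\e(t)|)^q\,r(u^\e(t))^2\,d\x\Big]\le M,\qquad 0\le t\le T .
\]
It depends only on $T$, $q$, $L$, $\|\s(\cdot,0)\|_{L^\infty}$, and the moments of $u_0$. On the torus $\Lambda=1$, and $M=1$ if $q=0$.

\begin{theorem}[Spatial $BV$ estimate]\label{thm:BV}
Assume \eqref{A1}--\eqref{A3}. For all $\e>0$ and $0\le t\le T$,
\begin{equation}\label{eq:BV}
E\big[|u^\e(t)|_{BV}\big]\le E\big[|u_0|_{BV}\big]+3\ell\Lambda\big(\sqrt t+Lt\big)+2t\big(\ell^4\Lambda^2KM\big)^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Regularization.} Replace $\f$ by $\f_n$, mollify $u_0$, and replace $\s$ by the mollification at scale $1/n$ of
$\s\big(\x,\sgn(u)(|u|-1/n)_+\big)$.
These operations preserve \eqref{A1}--\eqref{A3} and increase none of the constants in \eqref{eq:BV}. By lower semicontinuity of the total variation and Fatou's lemma, we may thus assume that $\f'$ and $\f''$ are bounded, $\s$ is smooth, and $u_0\in L^2(\Omega;H^1)$. Regularity for the linear stochastic heat equation then gives
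\[
u:=u^\e\in L^2\big(\Omega;C([0,T];H^1)\cap L^2(0,T;H^2)\big).
\]

\emph{Step 2: It\^o's formula.} Fix $a>0$, and put $\p=\nabla u$ and $\z=(a\,r(u),\p)\in\R^{1+d}$. Since $r$ is affine,
\[
d\z+\big[(\f'(u)\cdot\nabla)\z+(\f''(u)\cdot\p)\,(0,\p)\big]dt=\e\Delta\z\,dt+(\s_u\z+\mathbf b)\,dW,
\]
where $\mathbf b=\big(a(r'\s-r\s_u),\nabla_\x\s\big)$. By \eqref{A3},
\begin{equation}\label{eq:b}
|\mathbf b|^2\le(4a^2L^2+\ell^2)\,r(u)^2 .
\end{equation}
For $\nu>0$, let $\langle\z\rangle=\sqrt{\nu^2+|\z|^2}$ and $N_\nu(\z)=\langle\z\rangle-\nu$. This function is convex and has a bounded Hessian $H_\nu$, so It\^o's formula applies to $\int N_\nu(\z)\,d\x$ (cf.\ \cite[Appendix A]{DHV}). The viscous term is nonpositive. In the transport term we integrate by parts, using $\nabla\cdot\f'(u)=\f''(u)\cdot\p$. This yields
\begin{equation}\label{eq:ito}
E\Big[\int N_\nu(\z(t))\,d\x\Big]\le E\Big[\int N_\nu(\z(0))\,d\x\Big]+E\Big[\int_0^t\!\!\int(I_1+I_2)\,d\x\,ds\Big],
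\end{equation}
with
\[
I_1=(\f''(u)\cdot\p)\Big(N_\nu(\z)-\frac{|\p|^2}{\langle\z\rangle}\Big),\qquad
I_2=\frac12H_\nu[\s_u\z+\mathbf b,\s_u\z+\mathbf b].
\]

We have $|I_1|\le2\|\f''\|_{L^\infty}|\z|^2$, which is integrable. Moreover, where $\z\ne0$,
\[
\lim_{\nu\to0}I_1=(\f''(u)\cdot\p)\,\frac{a^2r(u)^2}{|\z|}\le a^2|\f''(u)|\,r(u)^2 .
\]
For $I_2$, note that $0\le H_\nu\le\langle\z\rangle^{-1}\mathrm{Id}$, that $\langle\z\rangle\ge a|r(u)|$, and that
\[
H_\nu[\z,\z]=\frac{\nu^2|\z|^2}{\langle\z\rangle^3}\le\min\{\nu,2N_\nu(\z)\}.
\]
The triangle inequality for the form $H_\nu$ and \eqref{eq:b} give
\[
I_2\le\frac12\Big(L\min\{\nu,2N_\nu(\z)\}^{1/2}+\big(4aL^2+\ell^2/a\big)^{1/2}|r(u)|^{1/2}\Big)^2 .
\]

\emph{Step 3: Conclusion.} Gronwall's inequality in \eqref{eq:ito} bounds $E\int N_\nu(\z(t))\,d\x$ uniformly in $\nu$ and $t\le T$. Hence $|\z|$ is integrable, and we may let $\nu\to0$ by dominated convergence. Since $|\p|\le|\z|\le a|r(u)|+|\p|$, we find
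\[
E\big[|u(t)|_{BV}\big]\le E\big[|u_0|_{BV}\big]+\Lambda\Big(a+2aL^2t+\frac{\ell^2t}{2a}\Big)+a^2KMt .
\]
The choice $a=\min\{\ell\sqrt t,\ \ell/L,\ (\ell^2\Lambda/(KM))^{1/3}\}$ gives \eqref{eq:BV}. Here entries with a vanishing denominator are omitted, and if the minimum is zero we let $a\to0$.
\end{proof}

\section{Uniform temporal $L^1$--continuity}\label{sec:time}

From now on, $J_\delta\ge0$ is a standard even mollifier supported in $\{|\x|\le\delta\}$, with $\delta\le\frac14$. The next result improves the time-integrated estimate of order $\frac13$ in \cite[Theorem 3.1]{CDK}. As there, the argument is Kruzkov's interpolation.

\begin{theorem}[Temporal $L^1$--continuity]
Assume \eqref{A1}--\eqref{A3}, and let $\OO'\subset\OO$ be bounded. There is a constant $C$ such that, for $0<\e\le1$ and $0\le t\le t+\tau\le T$,
\[
E\big[\|u^\e(t+\tau)-u^\e(t)\|_{L^1(\OO')}\big]\le C\sqrt\tau .
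\]
\end{theorem}

\begin{proof}
By \eqref{eq:mom} we may assume $\tau\le\frac1{16}$. For $w=u^\e(t+\tau)-u^\e(t)$, Theorem \ref{thm:BV} gives $E\|w-J_\delta*w\|_{L^1}\le C\delta$. Moreover,
\[
J_\delta*w=\int_t^{t+\tau}\nabla J_\delta*\big(\e\nabla u^\e-\f(u^\e)\big)\,ds+\int_t^{t+\tau}J_\delta*\s(\cdot,u^\e)\,dW(s).
\]
By \eqref{eq:mom}, \eqref{eq:BV}, and It\^o's isometry, $E\|J_\delta*w\|_{L^1(\OO')}\le C(\tau/\delta+\sqrt\tau)$. Take $\delta=\sqrt\tau$.
\end{proof}

\section{Continuous dependence estimates}\label{sec:dep}

We double the space variable, using an entropy that is smoothed on the scale $a|r(u)|$. For $0<a\le\frac12$, put
\[
\varrho=r(u)+r(v),\qquad z_s=u-v+as\varrho,\qquad \eta(u,v)=\frac12\int_{-1}^1|z_s|\,ds .
\]
Each $z_s$ is affine in $(u,v)$, so $\eta$ is convex. It equals $|u-v|$ if $|u-v|\ge a|\varrho|$, and $((u-v)^2+a^2\varrho^2)/(2a|\varrho|)$ otherwise. Thus
\begin{equation}\label{eq:eta}
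|u-v|\le\eta(u,v)\le|u-v|+a|\varrho| ,
\end{equation}
and
\[
k(u,v):=-\eta_{uv}=\frac{1-r'\,(u-v)^2/\varrho^2}{a|\varrho|}\,\mathbf 1_{\{|u-v|<a|\varrho|\}}
\]
is symmetric, with $0\le k\le1/(a|\varrho|)$. For $r(u)\ne0$ and $r(v)\neq0$, respectively,
\begin{equation}\label{eq:k}
\int_v^\infty k(u,\zeta)\,d\zeta=1+\eta_u(u,v),\qquad \int_{-\infty}^uk(\xi,v)\,d\xi=1-\eta_v(u,v)\le2 .
\end{equation}
Following the kinetic representation of \cite{DV}, we write, for a function $\psi(\xi,\zeta)$,
\[
Q[\psi](u,v)=\iint_{\{\xi<u,\ \zeta>v\}}k(\xi,\zeta)\,\psi(\xi,\zeta)\,d\xi\,d\zeta .
\]

\begin{lemma}\label{lem:Q}
If $\f$ satisfies \eqref{A2}, then
\[
\big|Q[\f'(\xi)-\f'(\zeta)](u,v)\big|\le C_qKa^2\big((1+|u|)^qr(u)^2+(1+|v|)^qr(v)^2\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma(c)=\{\xi\le c\le\zeta,\ k(\xi,\zeta)\neq0\}$. On this set,
\[
\zeta-\xi\le a|r(\xi)+r(\zeta)|\le a\big(2|r(c)|+\zeta-\xi\big),
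\]
so $\zeta-\xi\le4a|r(c)|$. Hence $\Gamma(c)$ has area at most $8a^2r(c)^2$. Also $k\,|\xi-\zeta|\le1$, so that $k\,|\f'(\xi)-\f'(\zeta)|\le C_qK(1+|c|)^q$ on $\Gamma(c)$.

If $u\le v$, the integrand defining $Q$ vanishes outside $\Gamma(u)$. If $u>v$, the square $(v,u)^2$ contributes nothing, because the integrand is antisymmetric. The rest of the region where $k\ne0$ lies in $\Gamma(u)\cup\Gamma(v)$.
\end{proof}

\begin{theorem}[Continuous dependence estimate]\label{thm:dep}
Let $(u_0,\f,\s)$ and $(v_0,\hf,\hs)$ satisfy \eqref{A1}--\eqref{A3}, and let $u^\e$ and $v^\he$ be the corresponding solutions with viscosities $\e,\he>0$. Put
\[
\Delta(\s,\hs)=\sup_{\x\in\OO,\ r(u)\ne0}\frac{|\s(\x,u)-\hs(\x,u)|}{|r(u)|}.
\]
Then, for $0\le t\le T$,
\begin{equation}\label{eq:dep}
\begin{split}
E\big[\|u^\e(t)-v^\he(t)\|_{L^1}\big]&\le E\big[\|u_0-v_0\|_{L^1}\big]+Ct\,\|\f'-\hf'\|_{L^\infty}\\
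&\quad+C\sqrt t\,\Big(\Delta(\s,\hs)+\big|\sqrt\e-\sqrt\he\big|\Big).
\end{split}
\end{equation}
The constant $C$ depends only on $d$, $T$, $L$, $\ell$, bounds for $\s(\cdot,0)$ and $\hs(\cdot,0)$, the moments of $u_0$ and $v_0$, $E|v_0|_{BV}$, and the constants $K,q$ of $\hf$. In particular, it does not depend on $\f$.
\end{theorem}

\begin{proof}
Write $u=u^\e(\cdot,\x)$, $v=v^\he(\cdot,\y)$, $J=J_\delta(\x-\y)$, and $\Delta_0=\Delta(\s,\hs)$. We take $a=\delta$. Let
\[
\theta_\nu(z)=\sqrt{\nu^2+z^2}-\nu,\qquad \eta^\nu=\frac12\int_{-1}^1\theta_\nu(z_s)\,ds .
\]
We apply It\^o's formula to $\iint\eta^\nu(u,v)J\,d\x\,d\y$, take expectations, and estimate the three resulting drift terms as $\nu\to0$. By Theorem \ref{thm:BV}, $E|v(t)|_{BV}\le C$ on $[0,T]$.

\emph{Viscous term.} As in \cite[Lemma 5.1]{CDK}, the convexity of $\eta^\nu$ gives
\[
\e\eta^\nu_u\Delta_\x u+\he\eta^\nu_v\Delta_\y v\le\big(\e\Delta_\x+2\sqrt{\e\he}\,\nabla_\x\cdot\nabla_\y+\he\Delta_\y\big)\eta^\nu(u,v)
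\]
in the sense of distributions. Testing with $J$, integrating by parts in $\y$, and using $|\eta^\nu_v|\le2$, we bound this term by
\[
\big(\sqrt\e-\sqrt\he\big)^2\iint\eta^\nu\,\Delta J_\delta(\x-\y)\,d\x\,d\y\le\frac C\delta\big(\sqrt\e-\sqrt\he\big)^2|v|_{BV}.
\]

\emph{It\^o correction.} This term is $\iint J\,\frac14\int_{-1}^1\theta_\nu''(z_s)\Sigma_s^2\,ds\,d\x\,d\y$, where
\[
\Sigma_s=\s(\x,u)-\hs(\y,v)+asr'\big(\s(\x,u)+\hs(\y,v)\big).
\]
We have $|u-v|\le|z_s|+a|\varrho|$ and $|r(u)|+|r(v)|\le|z_s|+2|\varrho|$. For $|\x-\y|\le\delta$, \eqref{A3} therefore gives
\[
|\Sigma_s|\le C(1+\Delta_0)|z_s|+C(\delta+\Delta_0)|\varrho| .
\]
Since $\theta_\nu''(z)z^2\le\min\{\nu,|z|\}$, the first part contributes nothing in the limit. Since $\int_{-1}^1\theta_\nu''(z_s)\,ds\le2/(a|\varrho|)$, the second part contributes at most
\[
C\,\frac{(\delta+\Delta_0)^2}{\delta}\big(\|r(u)\|_{L^1}+\|r(v)\|_{L^1}\big).
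\]

\emph{Flux term.} The functions $\f'(u)\cdot\nabla u$ and $\hf'(v)\cdot\nabla v$ are integrable, by \eqref{eq:mom} and \eqref{eq:BV}. So this term converges to
\[
F=-\iint J\big(\eta_u\,\f'(u)\cdot\nabla_\x u+\eta_v\,\hf'(v)\cdot\nabla_\y v\big)\,d\x\,d\y .
\]
Recall that the gradient of a Sobolev function vanishes a.e.\ on its zero set. Hence \eqref{eq:k} yields
\begin{align*}
\nabla_\x\cdot Q[\f'(\xi)](u,v)&=(\eta_u+1)\,\f'(u)\cdot\nabla_\x u,\\
\nabla_\y\cdot Q[\hf'(\zeta)](u,v)&=(\eta_v-1)\,\hf'(v)\cdot\nabla_\y v .
\end{align*}
The constants $\pm1$ multiply exact divergences and integrate to zero. Therefore
\[
F=\iint\nabla J_\delta(\x-\y)\cdot\Big(Q[(\f'-\hf')(\xi)]+Q[\hf'(\xi)-\hf'(\zeta)]\Big)(u,v)\,d\x\,d\y .
\]
In the first part we integrate by parts in $\y$. By \eqref{eq:k},
\[
\big|\partial_vQ[(\f'-\hf')(\xi)]\big|\le2\|\f'-\hf'\|_{L^\infty}.
\]
In the second part we use Lemma \ref{lem:Q}, \eqref{eq:mom}, and $\|\nabla J_\delta\|_{L^1}\le C/\delta$. Thus
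\[
E|F|\le C\|\f'-\hf'\|_{L^\infty}+C\delta .
\]

By \eqref{eq:eta} and the $BV$ bound for $v$, the expectations of $\iint\eta J$ and $\|u-v\|_{L^1}$ differ by at most $C\delta$ at each time. Altogether,
\begin{align*}
E\big[\|u(t)-v(t)\|_{L^1}\big]&\le E\big[\|u_0-v_0\|_{L^1}\big]+Ct\|\f'-\hf'\|_{L^\infty}\\
&\quad+C\delta+\frac{Ct}{\delta}\Big(\Delta_0+\big|\sqrt\e-\sqrt\he\big|\Big)^2 .
\end{align*}
Choose $\delta=\sqrt t\,(\Delta_0+|\sqrt\e-\sqrt\he|)$. If this number is zero, let $\delta\to0$. If it exceeds $\frac14$, then \eqref{eq:dep} follows from \eqref{eq:mom}.
\end{proof}

\begin{theorem}[Existence in $BV$ and error estimate]\label{thm:error}
Assume \eqref{A1}--\eqref{A3}. As $\e\to0$, $u^\e$ converges to a stochastic entropy solution $u$ of \eqref{eq:law}--\eqref{eq:data}, and
\[
E\big[\|u^\e(t)-u(t)\|_{L^1(\OO)}\big]\le C\sqrt{\e t},\qquad 0\le t\le T .
\]
The estimates of Sections \ref{sec:BV} and \ref{sec:time} hold for $u$, and \eqref{eq:dep} holds for all $\e,\he\ge0$.
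\end{theorem}

\begin{proof}
By \eqref{eq:dep}, $u^\e(t)$ is Cauchy in $L^1(\Omega\times\OO)$, uniformly for $t\le T$. By \eqref{eq:mom} it converges in every $L^p$, $p<\infty$. We can therefore pass to the limit in It\^o's formula for convex entropies, which gives the entropy inequalities. The estimates pass to the limit as well, using lower semicontinuity for \eqref{eq:BV}.
\end{proof}

\begin{remark}
The rate $\sqrt{\e t}$ is attained when $\f=\s=0$ and $u_0$ has a jump. The term $\sqrt t\,\Delta(\s,\hs)$ and the temporal exponent $\frac12$ are attained on the torus by constant noise coefficients.
\end{remark}

\section{Optimality of the $BV$--estimates}\label{sec:sharp}

In this section the noise is additive, $\s=\s(\x)$, and $u_0=0$.

\begin{theorem}[Optimal growth]\label{thm:growth}
There is an absolute constant $c>0$ with the following property. For all $d\ge1$, $t,\ell>0$, and $K\ge0$, there are a smooth flux with $\|\f''\|_{L^\infty}\le K$ and $\s\in C^\infty(\T^d)$ with $\|\nabla\s\|_{L^\infty}\le\ell$ such that
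\[
E\big[|u(t)|_{BV(\T^d)}\big]\ge c\big(\ell\sqrt t+t\,\ell^{4/3}K^{1/3}\big).
\]
\end{theorem}

This matches \eqref{eq:intro} with $L=0$.

\begin{theorem}[Instantaneous loss of $BV$]\label{thm:loss}
Let $d\ge1$, and let $\varpi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\varpi(s)/s\to\infty$ as $s\downarrow0$. There are $\s\in C^1(\T^d)$ and a globally Lipschitz flux $\f\in C^1$ with
\[
|\f'(u)-\f'(v)|\le\varpi(|u-v|),\qquad u,v\in\R,
\]
such that $u^\e$ converges as $\e\to0$ to an entropy solution $u$, and for every $t\in(0,1]$,
\[
|u(t)|_{BV(\T^d)}=\infty\qquad\text{almost surely}.
\]
\end{theorem}

For example, $BV$ regularity can be lost with a flux that belongs to $C^{1,\alpha}$ for every $\alpha<1$. It suffices to prove both theorems for $d=1$, since we may then use the flux $(f,0,\dots,0)$ and the noise $\s(x_1)$.

The construction rests on two effects. Noise creates variation where the solution is flat. A rapidly oscillating flux with bounded second derivative turns any profile into a fine staircase, which restores flatness with almost no loss of variation. Alternating the two $N$ times produces variation of order $N$, whereas noise alone produces $\sqrt N$. To obtain the alternation from coefficients that do not depend on time, we let a constant drift carry the solution through successive regions of noise. Large, almost spatially constant kicks move its values from one range of the flux to the next.

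\subsection*{Pathwise solutions}
Let $g$ be smooth with $g'$ and $g''$ bounded, and let $B(t,z)$ be piecewise continuous in $t$ with values in $C^\infty(\R)$. We write $U_g[B]=w+B$, where $w$ is the Kruzkov entropy solution \cite{Kru} of
\[
\partial_tw+\partial_zg(w+B)=0,\qquad w(0)=0 .
\]
Subtracting $B=\int_0^t\s\,dW$ from the viscous solution shows that $U_g[B]$ is the solution for the flux $g$ and a smooth additive noise $\s(t,z)$; cf.\ \cite{Kim}. We use three standard properties.
\begin{enumerate}
\item[(P1)] If $c_1\le g'\le c_2$, the domain of dependence of a point $(t,z)$ is contained in $\{(s,z'):c_1(t-s)\le z-z'\le c_2(t-s)\}$.
\item[(P2)] $\|w(t)\|_{L^\infty}\le t\,\|g'\|_{L^\infty}\sup_{s\le t}\|B_z(s)\|_{L^\infty}$.
\item[(P3)] For each $t$ and each bounded interval $I$, there is a compact interval $I'$ such that
\[
\|w(t)-\hat w(t)\|_{L^1(I)}\le C\int_0^t\|B(s)-\hat B(s)\|_{C^1(I')}\,ds ,
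\]
where $C$ depends only on $g$, $t$, $I$, and bounds for $B$ and $\hat B$ in $C^2(I')$.
\end{enumerate}
For (P3), one cuts off $B$ and $\hat B$ by means of (P1). One then uses the two inequalities
\begin{align*}
\tfrac d{dt}\|\hat w_z\|_{L^1}&\le\|\partial_z(g'(\hat w+\hat B)\hat B_z)\|_{L^1},\\
\tfrac d{dt}\|w-\hat w\|_{L^1}&\le\|\partial_z(g(\hat w+B)-g(\hat w+\hat B))\|_{L^1}
\end{align*}
for the viscous approximations of $w$ and $\hat w$, together with Gronwall's lemma.

\subsection*{The flattening lemma}
Fix a nonzero $\chi_0\in C_c^\infty(0,1)$ with $0\le\chi_0\le1$, and set $\gamma^2=\frac12\int\chi_0^2$. With $G$ a standard Gaussian variable, define
\[
\phi(p)=E|p+\gamma G|,\qquad c_0=\frac13\min_{|p|\le2}\big(\phi(p)-|p|\big)>0 .
\]
For a function $v$ of bounded variation on the circle $\Sc=\R/2\pi\Z$, with derivative $Dv=v'\,dz+D^sv$, put
\[
\Phi(v)=\int_\Sc\phi(v')\,dz+|D^sv|(\Sc).
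\]
Let $S^\rho$ be the entropy solution operator at time $1$ for the flux $-\rho^2\cos(u/\rho)$.

\begin{lemma}\label{lem:flat}
For every $v\in BV(\Sc)$,
\[
\liminf_{\rho\to0}\Phi(S^\rho v)\ge|v|_{BV(\Sc)}+2\pi c_0 .
\]
\end{lemma}

The proof is given in the appendix.

\subsection*{The basic construction}
In the rest of this section, $c$ and $C$ denote absolute positive constants.

\begin{lemma}\label{lem:block}
Let $N\ge1$ be an integer and $T=2N$. There are $g\in C_c^\infty(\R\setminus\{0\})$ with $|g''|\le4$, and $\beta,\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$, with the following property. For all sufficiently small $h>0$, the solution of
\[
du+\partial_x\big(u+h^2g(u/h)\big)\,dt=h\big(\beta(x)+\chi(x)\sin(x/h)\big)\,dW,\qquad u(0)=0,
\]
on $\R$ satisfies
\[
P\big(|u(4T)|_{BV(T,2T)}\le cN^2\big)\le C/N .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: An alternating scheme.} Let $\chi(s)=\sum_{j=1}^N\chi_0(s-2j+1)$. With independent Brownian motions $W^1$ and $W^2$, set
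\[
Y(t,z)=\frac1{\sqrt2}\int_0^t\chi(s)\big(\sin z\,dW^1(s)+\cos z\,dW^2(s)\big).
\]
The increments $Y_j=Y(2j)-Y(2j-1)$ are independent and identically distributed. For each $z$, $Y_j'(z)$ has the law of $\gamma G$. Choose $A$ such that
\[
\Theta=\sum_{j=1}^N\ \sup_{2j-1\le t\le2j}\|Y(t)-Y(2j-1)\|_{L^\infty}
\]
satisfies $P(\Theta>A)\le1/N$.

Let $G_1,\dots,G_{2N}$ be standard Gaussian variables, independent of each other and of $Y$. Put $Z_i=R_iG_i$ and $\bar Z_i=Z_1+\dots+Z_i$. Starting from $m_0=0$, choose successively $R_i$ and then $m_i$ so large that
\begin{equation}\label{eq:zones}
m_{i-1}+A+3\le|\bar Z_i|\le m_i-A-3
\end{equation}
with probability at least $1-N^{-2}$.

Define random functions on $\Sc$ by
\[
v_0=0,\qquad v_j^-=S^{\rho_j}(v_{j-1}+Z_{2j-1}),\qquad v_j=v_j^-+Z_{2j}+Y_j ,
\]
and let $X_j=|v_j|_{BV(\Sc)}$. By Lemma \ref{lem:flat}, we can choose the deterministic numbers $\rho_j\in(0,1]$ successively so that
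\[
P\big(\Phi(v_j^-)<X_{j-1}+\pi c_0\big)\le N^{-2}.
\]
Let $\mathcal G_j$ be generated by all the $Z_i$ and by $Y_1,\dots,Y_j$. Then $v_j^-$ is $\mathcal G_{j-1}$--measurable, and $E[X_j\,|\,\mathcal G_{j-1}]=\Phi(v_j^-)$. Also, $X_j$ differs from $|v_j^-|_{BV}$ by at most $|Y_j|_{BV}$. Hence the variables $\xi_j=X_j-\Phi(v_j^-)$ are martingale differences with $E\xi_j^2\le C$. Outside an event of probability at most $1/N$, we have $X_N\ge\pi c_0N+\sum_j\xi_j$. Chebyshev's inequality gives
\begin{equation}\label{eq:XN}
P(X_N\le c_0N)\le C/N .
\end{equation}

\emph{Step 2: A single flux.} Take smooth cutoffs $\zeta_j$ supported in the open sets $\{m_{2j-2}<|u|<m_{2j-1}\}$ and equal to $1$ at distance at least $3$ from their complements, with $|\zeta_j|,|\zeta_j'|,|\zeta_j''|\le1$. Set
\[
g(u)=-\sum_{j=1}^N\zeta_j(u)\,\rho_j^2\cos(u/\rho_j),\qquad
B(t,z)=Y(t,z)+\sum_{i=1}^{2N}Z_i\mathbf 1_{\{t>i-1\}}.
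\]
Then $|g''|\le4$.

Suppose that $\Theta\le A$ and that \eqref{eq:zones} holds for all $i$. This event has probability at least $1-3/N$. Consider the function that evolves from $v_{j-1}+Z_{2j-1}$ under the flux $-\rho_j^2\cos(u/\rho_j)$ for $2j-2<t\le2j-1$, and equals $v_j^-+Z_{2j}+Y(t)-Y(2j-1)$ for $2j-1<t\le2j$. By the maximum principle, it stays within distance $A$ of $\bar Z_i$ for $i-1<t\le i$. On this range, $g$ equals $-\rho_j^2\cos(u/\rho_j)$ if $i=2j-1$, and $g$ vanishes if $i$ is even. By uniqueness, this function is $U_g[B]$, and $U_g[B](t)=v_N$ for all $t>T$. Thus \eqref{eq:XN} gives
\begin{equation}\label{eq:ideal}
P\big(|U_g[B](t)|_{BV(0,4\pi)}\le c_0N\big)\le C/N,\qquad t>T .
\end{equation}

\emph{Step 3: Smoothing the kicks.} Take $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$, and a Brownian motion $W^0$ independent of $Y$. For $0<\kappa<1$, set
\[
\beta_\kappa(s)=\sum_{i=1}^{2N}\frac{R_i}{\sqrt\kappa}\,\psi\Big(\frac{s-i+1}\kappa\Big),\qquad
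B^\kappa(t,z)=Y(t,z)+\int_0^t\beta_\kappa\,dW^0 .
\]
By Brownian scaling, the last integral has the same law, as a process, as
\[
\sum_iR_i\int_0^{(t-i+1)_+/\kappa}\psi\,d\widetilde W^i ,
\]
where the $\widetilde W^i$ are independent Brownian motions. Use this realization, with $G_i=\int_0^1\psi\,d\widetilde W^i$. Then $B^\kappa-B$ is independent of $z$, is bounded uniformly in $\kappa$, and vanishes outside a set of times of measure $2N\kappa$. By (P3), $U_g[B^\kappa](t)\to U_g[B](t)$ in $L^1(0,4\pi)$ almost surely, for each $t>T$.

The set $\mathcal C=\{v:|v|_{BV(0,4\pi)}\le c_0N\}$ is closed in $L^1(0,4\pi)$. Let $H=(-3T,-5T/2)$. By \eqref{eq:ideal} and Fatou's lemma, we can fix $\kappa$ so that
\begin{equation}\label{eq:kappa}
\frac1{|H|}\int_HP\big(U_g[B^\kappa](4T+y)\in\mathcal C\big)\,dy\le C/N .
\end{equation}
We take $\beta=\beta_\kappa$.

\emph{Step 4: The moving frame.} Let $u$ be the solution in the statement. For $y\in H$, the function $U^{h,y}(t,z)=h^{-1}u(t,y+t+hz)$ equals $U_g[B^{h,y}]$, where
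\[
B^{h,y}(t,z)=\int_0^t\Big(\beta(y+s+hz)+\chi(y+s+hz)\sin\big(z+\tfrac{y+s}h\big)\Big)\,dW(s).
\]
These fields are centered Gaussian. By the Riemann--Lebesgue lemma, their covariance at $(t,z)$ and $(t',z')$ converges as $h\to0$ to
\[
\int_0^{t\wedge t'}\Big(\beta(y+s)^2+\tfrac12\chi(y+s)^2\cos(z-z')\Big)\,ds .
\]
This is the covariance of $B^\kappa(y+t,z)$, where $B^\kappa=0$ for negative times. Every $z$--derivative of the integrand of $B^{h,y}$ is bounded uniformly in $h\le1$. Kolmogorov's criterion therefore gives tightness, and hence convergence in law, in $C([0,4T];C^2(I'))$ for every compact $I'$.

By (P3), $U^{h,y}(4T)$ converges in law to $U_g[B^\kappa](4T+y)$ in $L^1(0,4\pi)$. Since $\mathcal C$ is closed, \eqref{eq:kappa} and Fatou's lemma yield, for all small $h$,
\[
\frac1{|H|}\int_HP\big(U^{h,y}(4T)\in\mathcal C\big)\,dy\le C/N .
\]
By Markov's inequality, outside an event of probability at most $C/N$ we have $U^{h,y}(4T)\notin\mathcal C$ for at least half of the points $y\in H$. For such outcomes, and for $4\pi h<T/2$,
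\begin{align*}
\frac{c_0NT}4&\le\int_H|U^{h,y}(4T)|_{BV(0,4\pi)}\,dy\\
&=\frac1h\int_T^{3T/2}|u(4T)|_{BV(x,x+4\pi h)}\,dx\le4\pi\,|u(4T)|_{BV(T,2T)} .
\end{align*}
Since $T=2N$, the lemma follows.
\end{proof}

We need this construction on small intervals and with small Lipschitz constants.

\begin{lemma}\label{lem:scaled}
Let $\tau,\ell>0$, $N\ge1$, and $I=(2\tau,3\tau)$. For all small $h>0$ there are $f_h\in C_c^\infty(\R\setminus\{0\})$ and $\s_h\in C_c^\infty(\tau,2\tau)$ such that
\[
\|f_h''\|_{L^\infty}\le C\ell^{-1}(N/\tau)^{3/2},\qquad\|\s_h'\|_{L^\infty}\le\ell,\qquad\|f_h'\|_{L^\infty}+\|\s_h\|_{L^\infty}=O(h),
\]
and such that the solution $u_h$ on $\R$ with flux $u+f_h(u)$, noise $\s_h$, and zero data has the following properties:
\begin{enumerate}
\item[(i)] the law of $u_h(t)|_I$ is the same for all $t\ge4\tau$, and for these $t$,
\[
P\big(|u_h(t)|_{BV(I)}\le c\,\ell\tau^{3/2}N^{1/2}\big)\le C/N ;
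\]
\item[(ii)] $\sup_{t\le1}\|u_h(t)\|_{L^\infty}\to0$ in probability as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $h$, the noise coefficient in Lemma \ref{lem:block} has Lipschitz constant at most $2$. Let $\theta=\tau/T$ and $\lambda=\ell\theta^{3/2}/2$, and replace $u$ by $\lambda u(t/\theta,(x-\tau)/\theta)$. Up to a Brownian rescaling of $W$, this function solves the equation with
\[
f_h(u)=\lambda h^2g\big(u/(\lambda h)\big)
\]
and with the old noise coefficient evaluated at $(x-\tau)/\theta$ and multiplied by $\lambda\theta^{-1/2}$. This gives the bounds on the coefficients, and the estimate in (i) for $t=4\tau$.

For small $h$, all characteristic speeds lie in $[\frac12,\frac32]$. By (P1), $u_h$ vanishes for $x<\tau$. For $t\ge4\tau$, the domain of dependence of $\{t\}\times I$ meets the time $t-4\tau$ inside this region. So $u_h(t)|_I$ coincides with the solution started from zero at time $t-4\tau$, which proves (i).

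Finally, $u_h(t,y+t)=U_{f_h}[B](t,y)$ with $B(t,y)=\int_0^t\s_h(y+s)\,dW(s)$. We have $\|\partial_x^j\s_h\|_{L^2}=O(h^{1-j})$ for $j=0,1,2$. Doob's inequality and $\|\psi\|_{L^\infty}^2\le\|\psi\|_{L^2}\|\psi'\|_{L^2}$ give
\[
E\sup_{t\le1}\|B\|_{L^\infty}=O(h^{1/2}),\qquad E\sup_{t\le1}\|B_y\|_{L^\infty}=O(h^{-1/2}).
\]
Since $\|f_h'\|_{L^\infty}=O(h)$, (ii) follows from (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The change $u\mapsto\lambda u(\theta t,x)$ transforms the parameters $(t,\ell,K)$ into $(t/\theta,\lambda\theta^{1/2}\ell,\theta K/\lambda)$. It multiplies both sides of the desired inequality by $\lambda$. So we may assume $t=\frac14$ and $\ell=1$.

If $K$ is below any fixed absolute constant, take $f=0$ and $\s(x)=\frac1{2\pi}\sin2\pi x$. For large $K$, apply Lemma \ref{lem:scaled} with $\tau=\frac1{16}$ and with $N$ the integer part of a small absolute multiple of $K^{2/3}$, so that $\|f_h''\|_{L^\infty}\le K$. Extend $\s_h$ periodically. By (P1), the periodic solution equals $u_h$ on $I$ at time $\frac14$. Its variation therefore exceeds $cN^{1/2}\ge cK^{1/3}$ with probability at least $\frac12$.
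\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
It suffices to treat $0<t\le\frac14$. Indeed, $u(t/4,x)$ then solves the equation with flux $f/4$ and noise $\s/2$, and serves for $0<t\le1$.

Let $\tau_n=4^{-n-1}$ and $I_n=(2\tau_n,3\tau_n)$. We choose pairs $(f_n,\s_n)$, $n\ge1$, inductively from Lemma \ref{lem:scaled} with $\tau=\tau_n$ and $\ell=2^{-n}$, together with numbers $\epsilon_n\in(0,1]$ and $C_n>0$. Let $u_n$ be the solution on $\R$ given by that lemma. Let $u^{(n)}$ be the solution on $\T$ with
\[
f^{(n)}(u)=u+\sum_{k\le n}f_k(u),\qquad\s^{(n)}=\sum_{k\le n}\s_k ,
\]
the noise coefficient being extended periodically.

At step $n$, we first choose $N$ so large that, for all small $h$ and all $t\ge4\tau_n$,
\begin{equation}\label{eq:n1}
P\big(|u_n(t)|_{BV(I_n)}\le n\big)\le2^{-n}.
\end{equation}
We then choose $h$ so small that the following three conditions hold:
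\begin{enumerate}
\item[(a)] $\|f_n'\|_{L^\infty}+\|\s_n\|_{L^\infty}\le2^{-n}\min\{\frac12,\ \epsilon_k/C_k\ (k<n)\}$;
\item[(b)] $|f_n'(u)-f_n'(v)|\le2^{-n}\varpi(|u-v|)$ for all $u,v$;
\item[(c)] with probability at least $1-2^{-n}$, the values of $u_n$ for $t\le1$ stay in an interval around $0$ on which $f_1,\dots,f_{n-1}$ vanish.
\end{enumerate}
Condition (c) is possible by Lemma \ref{lem:scaled}(ii). For (b), the left side is at most $\min\{K_n|u-v|,O(h)\}$, with $K_n$ independent of $h$. We have $K_ns\le2^{-n}\varpi(s)$ for all $s$ below some $s_n>0$, and $O(h)\le2^{-n}\varpi(s_n)$ for small $h$.

Let $C_n$ be the constant of Theorem \ref{thm:dep} for $T=1$, zero data, $\hf=f^{(n)}$, and additive noise coefficients with supremum and Lipschitz constant at most $1$. The set $\mathcal C_n=\{v:|v|_{BV(I_n)}\le n\}$ is closed in $L^1(I_n)$. By \eqref{eq:n1} and Lemma \ref{lem:scaled}(i), we can choose $\epsilon_n\in(0,1]$ such that
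\begin{equation}\label{eq:n2}
P\big(\operatorname{dist}(u_n(t),\mathcal C_n)\le\epsilon_n\big)\le2^{1-n}\qquad\text{for all }t\ge4\tau_n .
\end{equation}
This completes the induction step.

By (a), $(f^{(n)})'$ takes values in $[\frac12,\frac32]$. For $t\le\frac14$, the domain of dependence of $\{t\}\times I_n$ thus lies over the interval $(-\frac38,3\tau_n)$, on which $\s^{(n)}=\s_n$. On the event in (c), $u_n$ is also the solution for the flux $f^{(n)}$ and the noise $\s_n$. Hence, by (P1),
\begin{equation}\label{eq:n3}
P\big(u^{(n)}(t)\ne u_n(t)\text{ on }I_n\big)\le2^{-n},\qquad t\le\tfrac14 .
\end{equation}

Let $f=\lim f^{(n)}$ and $\s=\lim\s^{(n)}$. Then $\s\in C^1(\T)$, $f$ is globally Lipschitz and $C^1$, and $f'$ has modulus $\varpi$. Apply \eqref{eq:dep} to the data $(f^{(m)},\s^{(m)})$ with viscosity $\e>0$ and the data $(f^{(n)},\s^{(n)})$ with viscosity $0$. The constant $C_n$ does not depend on $m$. Letting $m\to\infty$ and using (a), we find that the viscous solution for $(f,\s)$ satisfies
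\[
E\|u^\e(t)-u^{(n)}(t)\|_{L^1}\le2^{-n}\epsilon_n+C_n\sqrt\e .
\]
Consequently $u^\e$ converges as $\e\to0$. As in Theorem \ref{thm:error}, its limit $u$ is an entropy solution. Moreover,
\[
P\big(\|u(t)-u^{(n)}(t)\|_{L^1}>\epsilon_n\big)\le2^{-n}.
\]
Together with \eqref{eq:n2} and \eqref{eq:n3}, this gives
\[
P\big(|u(t)|_{BV(\T)}\le n\big)\le2^{2-n}\qquad\text{whenever }4\tau_n\le t\le\tfrac14 .
\]
Letting $n\to\infty$ finishes the proof.
\end{proof}

\section{More general equations}\label{sec:general}

The results of Sections \ref{sec:BV}--\ref{sec:dep} hold, with the same proofs, for a noise $\sum_k\s_k(\x,u)\,dW_k$ driven by countably many independent Brownian motions. One reads $|\s|$ as $(\sum_k\s_k^2)^{1/2}$ and sums the It\^o corrections over $k$. The only change is that $\ell$ becomes $\sqrt d\,\ell$ in \eqref{eq:b} and \eqref{eq:BV}.

The examples of Section \ref{sec:sharp} are periodic, and they concern classes of coefficients. They show that no modulus of continuity for $\f'$ weaker than the Lipschitz one guarantees $BV$ regularity. They do not show that every individual flux outside $C^{1,1}_{\mathrm{loc}}$ fails, and they do not determine the best fractional estimate for $C^{1,\alpha}$ fluxes.

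\appendix
\section{Proof of Lemma \ref{lem:flat}}

For $v\in BV_{\mathrm{loc}}$, let $\phi(Dv)$ denote the measure $\phi(v')\,dz+|D^sv|$. On an open interval $I$,
\[
\phi(Dv)(I)=E\,|v+\gamma Gz|_{BV(I)} .
\]
By Fatou's lemma, this quantity is lower semicontinuous with respect to convergence in $L^1(I)$.

\emph{Step 1: Affine data.} Let $V$ be the entropy solution of
\begin{equation}\label{eq:cell}
\partial_tV+\partial_z(-\cos V)=0,\qquad V(0,z)=b+sz .
\end{equation}
We claim that, for every $R>0$ and every $b$,
\begin{equation}\label{eq:cellbound}
\frac{\phi(DV(1))((-R,R))}{2R}\ge\Psi_R(s),
\end{equation}
where $\Psi_R(0)=c_0$ and $\Psi_R(s)=\big(1-\frac{2\pi}{R|s|}\big)_+(|s|+c_0)$ for $s\neq0$.

For $s=0$, $V$ is constant and $\phi(0)\ge c_0$. The map $V\mapsto\pi-V$ preserves the equation, so we may assume $s>0$. We prove the bound on every interval of length $2R$, and may therefore translate $z$ so that $b=0$.

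The function $p\mapsto p+ts\sin p$ is odd, is concave on $[0,\pi]$, and equals $\pi$ at $p=\pi$. Hence, for $|sz|<\pi$, the equation
\[
V+ts\sin V=sz
\]
has a unique root in $(-\pi,\pi)$, and $1+ts\cos V>0$ at this root. By the method of characteristics, it defines a classical solution in the strip $|sz|<\pi$. Extend it by $V(t,z+2\pi/s)=V(t,z)+2\pi$. At $z=\pi/s$, the left and right traces are $p^*$ and $2\pi-p^*$, for some $p^*\in(0,\pi]$. The flux $-\cos$ takes the same value at these two points and is at least as large between them. So any jump is a stationary shock satisfying Oleinik's condition, and $V$ is the entropy solution of \eqref{eq:cell}.

For $|sz|\le\pi/3$ we have $|V|\le\pi/3$, and therefore
\[
0\le V_z(1,z)=\frac s{1+s\cos V}\le2 .
\]
Thus $\phi(V_z)\ge|V_z|+3c_0$ on one third of each period, while $\phi(p)\ge|p|$ for all $p$. The variation of $V(1)$ over a period is $2\pi$. So each half-open period, of length $2\pi/s$, has $\phi(DV(1))$--measure at least $(2\pi/s)(s+c_0)$. The complete periods contained in an interval of length $2R$ cover all of it except a length of at most $4\pi/s$. This proves \eqref{eq:cellbound}.

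\emph{Step 2: Blow-up.} We argue in the spirit of Fonseca--M\"uller \cite{FM}. Let $\rho_k\to0$ realize the lower limit, and put $\mu_k=\phi(DS^{\rho_k}v)$. The mass of $\mu_k$ is at most $|v|_{BV}+2\pi\phi(0)$, so we may assume that $\mu_k\rightharpoonup\mu$ on $\Sc$. The flux has Lipschitz constant $\rho_k$, which gives
\[
\|S^{\rho_k}v-v\|_{L^1}\le\rho_k|v|_{BV}\to0 .
\]
By lower semicontinuity, $\mu\ge|Dv|\ge|D^sv|$.

Let $z_0$ be a point at which $v$ is differentiable; almost every point is such. Let $u_k$ be the entropy solution with flux $-\rho_k^2\cos(u/\rho_k)$ and data $v$. Then $V_k(t,z)=\rho_k^{-1}u_k(t,z_0+\rho_kz)$ solves the equation in \eqref{eq:cell}, and
\[
V_k(0,z)=\rho_k^{-1}v(z_0)+v'(z_0)z+o(1)
\]
locally uniformly. Subtract suitable multiples of $2\pi$. Every subsequence then has a further subsequence along which the data converge to $b+v'(z_0)z$ for some $b$. By the local $L^1$ contraction property, $V_k(1)$ converges in $L^1_{\mathrm{loc}}$ to the corresponding solution of \eqref{eq:cell}. Lower semicontinuity and \eqref{eq:cellbound} give
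\[
\liminf_{k\to\infty}\frac{\mu_k\big((z_0-R\rho_k,z_0+R\rho_k)\big)}{2R\rho_k}\ge\Psi_R(v'(z_0)).
\]
Multiply by a continuous function $\varphi(z_0)\ge0$ and integrate over $\Sc$. The theorems of Fatou and Fubini yield
\[
\int\varphi\,d\mu\ge\int\varphi\,\Psi_R(v')\,dz .
\]
Letting $R\to\infty$, we obtain $\mu\ge(|v'|+c_0)\,dz$. This measure and $|D^sv|$ are mutually singular, so $\mu\ge|Dv|+c_0\,dz$. Hence
\[
\lim_{k\to\infty}\Phi(S^{\rho_k}v)=\mu(\Sc)\ge|v|_{BV(\Sc)}+2\pi c_0 . \qed
\]

\end{document}
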